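\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\length}{\operatorname{length}}

\title[A short proof of the linear bound]{A short proof of the linear bound for commuting matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Song, and Zeng showed that, over any field and for $m\geq3$ and $n\geq2$, commuting $n\times n$ matrices $A_1,\cdots,A_m$ satisfy
\[
 \dim_{\FF}\FF[A_1,\cdots,A_m]<C_m(n-1)+1,
 \quad\text{where}\quad
 C_m=\frac{\Gamma(m)}{\Gamma((m+1)/2)^2}.
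\]
We give a short elementary proof. It integrates one colength inequality along a family of pairs of ideals with product zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\FF$ and commuting matrices $A_1,\cdots,A_m\in M_n(\FF)$. We ask how large the unital algebra $\FF[A_1,\cdots,A_m]$ can be.

Its dimension is at most $n$ when $m=1$, by Cayley--Hamilton, and when $m=2$, by the work of Motzkin and Taussky \cite{MT} and Gerstenhaber \cite{Gerstenhaber}. This bound fails for $m\geq4$, and the Gerstenhaber problem asks whether it holds for $m=3$. Bergman \cite[\S6]{Bergman} raised the weaker question of a bound linear in $n$ for each fixed $m$. Li, Luo, Song, and Zeng \cite{LLSZ} answered it with the bound $(2^m-1)(n-1)+1$. Luo, Song, and Zeng \cite{LSZ} then lowered the coefficient to
\[
 C_m:=\frac{\Gamma(m)}{\Gamma((m+1)/2)^2}.
\]
The purpose of this paper is to give a simpler proof of their result.

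\begin{theorem}[{\cite[Theorem 1.1]{LSZ}}]\label{thm:main}
Suppose $m\geq3$ and $n\geq2$. Over any field $\FF$, pairwise commuting matrices $A_1,\cdots,A_m\in M_n(\FF)$ satisfy
\begin{equation}\label{eq:main}
 \dim_{\FF}\FF[A_1,\cdots,A_m]<C_m(n-1)+1.
\end{equation}
This dimension is therefore at most $\lceil C_m(n-1)\rceil$, which is $2n-2$ for $m=3$ and $6n-6$ for $m=5$.
\end{theorem}

\subsection{Annihilating pairs of ideals}
For an ideal $I$ of a finite-dimensional commutative algebra $R$, write $\ell(I)=\dim(R/I)$ for its colength. The new ingredient is the following statement, in which the number of generators plays no role.

\begin{theorem}\label{thm:family}
Let $V$ be an $n$-dimensional space over any field, and let $R\subseteq\End(V)$ be a commutative subalgebra. Then $R$ has ideals $I_s$, indexed by the real numbers $s>0$, such that $s\mapsto\ell(I_s)$ is a step function and
\begin{equation}\label{eq:family}
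 \int_0^\infty\ell(I_s)\,ds=n,
 \qquad I_sI_{1/s}=0\quad(s>0).
\end{equation}
\end{theorem}

In \cite{LSZ}, the link between $R$ and $n$ is the regularized rank of the multiplication pairings $R\to R^*$. That invariant is bounded by $n$ through the Flanders--Atkinson lemma and tensor powers. It is then computed from a self-dual slope filtration, using tensor-product expansion estimates, generic minors and Stirling's formula. Theorem~\ref{thm:family} replaces all of this, that is, \cite[\S\S2--5]{LSZ}, by one dimension count. The comparison of convex functions in \cite[\S6]{LSZ} and the passage to an infinite field also become unnecessary. We do not reprove the results of \cite{LSZ} on the regularized rank itself.

\subsection{Outline of the proof}
In Section~\ref{sec:ideals} we take $I_s$ to minimize $\dim IV+s\,\ell(I)$. The integral formula is then the fundamental theorem of calculus. If $I_sI_{1/s}$ were nonzero, one linear functional on $V$ would contradict minimality. Minimizing with a parameter is a standard route to Harder--Narasimhan filtrations (see \cite{IOS}), and the contradiction is modeled on the familiar vanishing of maps from larger to smaller slope. The use of slopes in this problem comes from \cite{LSZ}. The difference is that we apply them to the action of $R$ on $V$, rather than to the pairings on $R$.

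Section~\ref{sec:colength} shows that two ideals with product zero cannot both have small colength. This is a linear form of the inequality in \cite[Proposition 2.4]{LLSZ}; a closely related estimate was proved earlier by de Fernex \cite[Appendix]{KN}. We use leading monomials as they do. Counting them by columns gives the linear form directly, without polar coordinates or Minkowski's inequality.

Section~\ref{sec:bound} integrates this inequality over $s$ and proves Theorem~\ref{thm:main}. The function $f$ used there, and the concavity argument that improves $C_mn$ to $C_m(n-1)+1$, are taken from \cite[Proposition 7.1]{LSZ}. Section~\ref{sec:artinian}, which is not needed for Theorem~\ref{thm:main}, carries the proof over to Artinian local rings.

All rings and subalgebras are unital, $\NN$ contains $0$, and $IV$ is the span of the vectors $av$ with $a\in I$ and $v\in V$. No result of the papers cited above is assumed.

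\section{Faithful modules and minimizing ideals}\label{sec:ideals}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For $s\geq0$, put
\[
 \varphi(s)=\min_I\,\{\dim IV+s\,\ell(I)\},
\]
where $I$ runs through all ideals of $R$, including $0$ and $R$. Only finitely many pairs $(\dim IV,\ell(I))$ occur. So the minimum is attained, and $\varphi$ is continuous and piecewise linear with finitely many pieces. For $s>0$, choose a minimizing ideal $I_s$ of least dimension. An ideal $I'\subsetneq I_s$ is then not minimizing, which says that
\begin{equation}\label{eq:minimal}
 \dim(I_sV/I'V)<s\dim(I_s/I').
\end{equation}

\smallskip\noindent\emph{The integral.}
The line $t\mapsto\dim I_sV+t\,\ell(I_s)$ lies above the graph of $\varphi$ and touches it at $t=s$. Hence $\varphi'(s)=\ell(I_s)$ for all but finitely many $s$. We have $\varphi(0)=0$. We also have $\varphi(s)=n$ for $s\geq n$, because the ideal $R$ gives the value $n$ and a proper ideal gives at least $s$. Thus $\ell(I_s)$ is a step function with integral $n$.

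\smallskip\noindent\emph{The product.}
Put $I=I_s$ and $J=I_{1/s}$, and suppose $IJ\neq0$. Then $IJV\neq0$, so some $\lambda\in V^*$ does not vanish on $IJV$. By commutativity,
\[
 I'=\{a\in I:\lambda(aJV)=0\},\qquad
 J'=\{b\in J:\lambda(bIV)=0\}
\]
are ideals, and the choice of $\lambda$ gives $I'\subsetneq I$ and $J'\subsetneq J$.

To each $b\in J$ attach the functional $w\mapsto\lambda(bw)$ on $IV$. It is zero exactly when $b\in J'$. It always vanishes on $I'V$, since $\lambda(bav)=\lambda(abv)=0$ for $a\in I'$ and $v\in V$. So $J/J'$ embeds in the dual of $IV/I'V$, and Formula \eqref{eq:minimal} gives
\[
 \dim(J/J')\leq\dim(IV/I'V)<s\dim(I/I').
\]
Exchanging the roles of $I$ and $J$ gives $\dim(I/I')<s^{-1}\dim(J/J')$. These two inequalities contradict each other.
\end{proof}

\section{Colengths of annihilating ideals}\label{sec:colength}

\begin{lemma}\label{lem:colength}
Let $R$ be a finite-dimensional commutative algebra generated by $x_1,\cdots,x_m$, where $m\geq2$. If $I,J$ are ideals with $IJ=0$, then
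\begin{equation}\label{eq:colength}
 \dim R\leq\frac{\ell(I)}{\theta^{m-1}}+\frac{\ell(J)}{(1-\theta)^{m-1}}
 \qquad(0<\theta<1).
\end{equation}
\end{lemma}

\begin{proof}
Order $\NN^m$ by total degree, breaking ties lexicographically. This order $\prec$ is compatible with addition, and each element has finitely many predecessors. For an ideal $K$, let $E_K$ be the set of $\alpha\in\NN^m$ such that $x^\alpha$ is congruent modulo $K$ to a linear combination of the $x^\beta$ with $\beta\prec\alpha$. The monomials $x^\alpha$ with $\alpha\notin E_K$ form a basis of $R/K$, so exactly $\ell(K)$ points of $\NN^m$ lie outside $E_K$. Moreover,
\begin{equation}\label{eq:sums}
 E_K+\NN^m\subseteq E_K,\qquad E_I+E_J\subseteq E_0,
\end{equation}
where $E_0$ belongs to the zero ideal. For the first inclusion, multiply a congruence by a monomial. For the second, let $x^\alpha-p\in I$ and $x^\beta-q\in J$, where $p$ and $q$ involve only exponents preceding $\alpha$ and $\beta$ respectively, and expand $(x^\alpha-p)(x^\beta-q)=0$.

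For $z\in[0,\infty)^{m-1}$, let $h_K(z)$ be the least $k\in\NN$ with $(\lfloor z\rfloor,k)\in E_K$, the floor being taken in each coordinate. By the first inclusion, $h_K(z)$ counts the points outside $E_K$ in the column over $\lfloor z\rfloor$. Hence $\int h_K(z)\,dz=\ell(K)$. Since $\lfloor\theta z\rfloor+\lfloor(1-\theta)z\rfloor\leq\lfloor z\rfloor$ in each coordinate, Formula \eqref{eq:sums} gives
\[
 h_0(z)\leq h_I(\theta z)+h_J((1-\theta)z).
\]
Integrating over $[0,\infty)^{m-1}$ gives Formula \eqref{eq:colength}.
\end{proof}

\section{Integration and the linear bound}\label{sec:bound}

Put $r=m-1\geq2$ and
\[
 f(s)=(1+s^{2/r})^{-r}\qquad(s\geq0).
\]
As $s^{-2}f(1/s)=f(s)$, the integrals of $f$ over $(0,1)$ and $(1,\infty)$ are equal. The substitution $u=s^{2/r}$ and Euler's beta integral therefore give
\begin{equation}\label{eq:beta}
 \int_0^1f(s)\,ds
 =\frac r4\int_0^\infty\frac{u^{r/2-1}}{(1+u)^r}\,du
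 =\frac r4\cdot\frac{\Gamma(r/2)^2}{\Gamma(r)}
 =\frac{\Gamma(r/2+1)^2}{\Gamma(r+1)}
 =\frac1{C_m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\FF[A_1,\cdots,A_m]$ and $D=\dim R$. Formula \eqref{eq:main} is clear for $D=1$, so assume $D>1$. Take the ideals $I_s$ of Theorem~\ref{thm:family} for $V=\FF^n$. Substituting $s\mapsto1/s$ in the part $s>1$ of the integral in Formula \eqref{eq:family}, we get
\[
 n=\int_0^1w(s)\,ds,\qquad\text{where}\quad
 w(s)=\ell(I_s)+s^{-2}\ell(I_{1/s}).
\]

We bound $w$ from below in two ways. First, apply Lemma~\ref{lem:colength} to $I_s$ and $I_{1/s}$ with $\theta=(1+s^{2/r})^{-1}$, and multiply by $\theta^r$. Since $\theta^r=f(s)$ and $\theta^r/(1-\theta)^r=s^{-2}$, the result is
\[
 w(s)\geq Df(s)\qquad(0<s\leq1).
\]
Second, with $\varepsilon=D^{-1/2}<1$,
\[
 w(s)\geq D\qquad(0<s\leq\varepsilon).
\]
Indeed, if $I_{1/s}\neq R$, then $w(s)\geq s^{-2}\geq D$. If $I_{1/s}=R$, then $I_s=I_sI_{1/s}=0$ and $w(s)=D$. Put $g=1-f$. The two bounds and Formula \eqref{eq:beta} give
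\begin{equation}\label{eq:twoterms}
 n\geq\frac D{C_m}+D\int_0^\varepsilon g(s)\,ds.
\end{equation}

The map $s\mapsto s^{2/r}$ is strictly increasing, and it is concave because $r\geq2$. The map $y\mapsto1-(1+y)^{-r}$ is increasing and strictly concave. Their composite $g$ is thus strictly concave, and $g(0)=0$. So $g(\varepsilon u)>\varepsilon g(u)$ for $u>0$, and
\[
 D\int_0^\varepsilon g(s)\,ds
 =D\varepsilon\int_0^1g(\varepsilon u)\,du
 >D\varepsilon^2\int_0^1g(u)\,du
 =1-\frac1{C_m}.
\]
Formula \eqref{eq:twoterms} now yields $n>1+(D-1)/C_m$, which is Formula \eqref{eq:main}. The integer $D-1$ is then smaller than $\lceil C_m(n-1)\rceil$, so $D\leq\lceil C_m(n-1)\rceil$. Finally, $C_3=2$ and $C_5=6$.
\end{proof}

\section{A consequence for Artinian local rings}\label{sec:artinian}

Since the proof uses no tensor products or generic elements, it also applies to lengths over rings that need not contain a field, the setting of \cite{Bergman}.

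\begin{corollary}
Let $(R,\mm,k)$ be a commutative Artinian local ring such that $\mm$ is generated by $m\geq3$ elements. If $R$ has a faithful module $V$ of finite length $n\geq2$, then $\length R<C_m(n-1)+1$.
\end{corollary}

\begin{proof}
Read length for dimension throughout, and let $E$ be the injective hull of $k$. We use the standard fact that $\Hom_R(M,E)$ has the same length as $M$ whenever $M$ has finite length \cite[\S3.2]{BH}. In Section~\ref{sec:ideals}, take a nonzero $R$-linear map $IJV\to E$ and extend it to $\lambda:V\to E$. Then $J/J'$ embeds in $\Hom_R(IV/I'V,E)$, and the rest of that section is unchanged.

For Formula \eqref{eq:colength}, apply Lemma~\ref{lem:colength} to the $k$-algebra $\bigoplus_j\mm^j/\mm^{j+1}$. It is generated by $m$ elements and has dimension $\length R$. The ideals of initial forms of $I$ and $J$ have product zero and colengths $\length(R/I)$ and $\length(R/J)$. Section~\ref{sec:bound} now applies as written.
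\end{proof}

\end{document}
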